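\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\ms}[1]{\|#1\|}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Monochromatic domination with more than three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $q$ is large and the edges of a complete graph of order $n$ are coloured with $r=q^2+q+1$ colours, then some $q+2$ vertices have at least $(q+1)n/r$ neighbours in one colour. Both constants are optimal when $q$ is a prime power, and the same statement for $q=1$ is the $2/3$ theorem of Baber and Talbot. We also show that with four colours six vertices dominate $3n/5$ vertices in one colour, answering a question of Erd\H os, Faudree, Gould, Gy\'arf\'as, Rousseau, and Schelp. For every $r$ we identify the limiting proportion that bounded sets can dominate, and characterise when it is attained.
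\end{abstract}

\section{Introduction}

This paper extends the $2/3$ theorem of Baber and Talbot \cite{BT} to larger numbers of colours. We start with the definitions needed to state it.

An \emph{$r$-colouring} of $K_n$ gives each edge a colour from $[r]=\{1,\dots,r\}$. We always assume $n\geq2$ and write $V$ for the vertex set. For $S\subseteq V$, let $N_c(S)$ be the set of vertices joined to some member of $S$ by an edge of colour $c$. The set $S$ \emph{strongly $c$-dominates} the vertices of $N_c(S)$, and \emph{$c$-dominates} those of $S\cup N_c(S)$. Put
\[
f(r,t)=\liminf_{n\to\infty}\ \min_{r\text{-colourings of }K_n}\ \max_{c,\ |S|\leq t}\frac{|N_c(S)|}{n}.
\]
Chernoff's bound, applied to a random colouring, gives $f(r,t)\leq1-(1-1/r)^t$.

Erd\H os, Faudree, Gy\'arf\'as, and Schelp \cite{EFGS} proved that equality holds for $r=2$, and asked what happens for larger $r$. They also recorded a $3$-colouring due to Kierstead in which each colour meets only $2/3$ of the vertices. Erd\H os, Faudree, Gould, Gy\'arf\'as, Rousseau, and Schelp \cite{EFGGRS} showed that $f(3,2)=5/9$, and that with three colours $22$ vertices always dominate $2n/3$ vertices in one colour. They conjectured that three vertices are enough. Kr\'al', Liu, Sereni, Whalen, and Yilma \cite{KLSWY} reduced $22$ to $4$, and the conjecture was then settled. Both of these last proofs use flag algebra computations.

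\begin{theorem}[Baber and Talbot \cite{BT}]\label{THM:BT}
In every $3$-colouring of $K_n$, $n\geq3$, some three vertices strongly $c$-dominate at least $2n/3$ vertices for some colour $c$.
\end{theorem}

Kierstead's colouring is an instance of a general construction. A family of subsets of $[r]$ is \emph{intersecting} if its members are non-empty and meet pairwise. Let $p$ be a probability distribution on such a family, and call $\sum_{A\ni c}p_A$ the \emph{load} of the colour $c$. Split $V$ into classes $V_A$ of size $p_An+O(1)$, and colour each edge between $V_A$ and $V_B$ (possibly $A=B$) with a member of $A\cap B$. No set strongly $c$-dominates a proportion noticeably larger than the load of $c$. Hence $f(r,t)\leq\alpha(r)$, where $\alpha(r)$ is the minimum over all such $p$ of the largest load. Finding $\alpha(r)$ is the classical problem of covering all pairs by $r$ blocks; see Mills \cite{Mills} and F\"uredi \cite{Fur}.

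A projective plane of order $q$ gives $r=q^2+q+1$ and all loads equal to $(q+1)/r$. Kierstead's colouring comes from the triangle, the degenerate plane with $q=1$. Our main result is the analogue of Theorem \ref{THM:BT} for large $q$.

\begin{theorem}\label{THM:Main}
There is a constant $q_0$ with the following property. If $q\geq q_0$ is an integer and $r=q^2+q+1$, then every $r$-colouring of $K_n$ has a colour $c$ and a set of at most $q+2$ vertices that strongly $c$-dominates at least $(q+1)n/r$ vertices.
\end{theorem}

The number $q+2$ cannot be lowered, because $1-(1-1/r)^{q+1}<(q+1)/r$. The proportion cannot be raised if a plane of order $q$ exists. In that case we can solve the problem of \cite{EFGS} for every $t$. As far as we know, this had been done only for $r\leq3$.

\begin{corollary}\label{COR:All}
If $q$ is a sufficiently large prime power and $r=q^2+q+1$, then for all $t\geq1$,
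\[
f(r,t)=\min\left\{1-\left(1-\frac1r\right)^t,\ \frac{q+1}{r}\right\}.
\]
\end{corollary}

For four colours we have $\alpha(4)=3/5$, and it was asked in \cite{EFGGRS} whether a small set always dominates $3n/5$ vertices in one colour. Baber and Talbot \cite{BT} observed that at least four vertices are needed, and showed that four vertices dominate $0.5711n$. We answer the question, although we do not reach four vertices.

\begin{theorem}\label{THM:Four}
Every $4$-colouring of $K_n$ has a colour $c$ and a set of at most six vertices that $c$-dominates at least $3n/5$ vertices.
\end{theorem}

Both \cite{KLSWY} and \cite{BT} ask about general $r$, and the former asks whether constructions like Kierstead's give the right bounds. Call $r$ \emph{rigid} if, for every distribution $p$ attaining $\alpha(r)$, all $r$ loads equal $\alpha(r)$.

\begin{theorem}\label{THM:General}
Let $r\geq2$.
\begin{enumerate}
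\item[(i)] We have $f(r,t)\to\alpha(r)$ as $t\to\infty$.
\item[(ii)] If $r$ is rigid, there is $t=t(r)$ such that in every $r$-colouring of $K_n$ some set of at most $t$ vertices strongly $c$-dominates at least $\alpha(r)n$ vertices for some $c$.
\item[(iii)] If $r$ is not rigid, then $f(r,t)<\alpha(r)$ for every $t$.
\end{enumerate}
\end{theorem}

Part (ii) applies to $r=3,4,5,6,7$, with proportions $2/3$, $3/5$, $5/9$, $1/2$, $3/7$, and to $q^2+q$ and $q^2+q+1$ for every prime power $q$ (Lemma \ref{LEM:Rigid}).

None of our proofs uses a computer. Theorem \ref{THM:Main} combines a structural lemma for a single colour with a weighted form of the second moment count associated with Fisher's inequality. Theorem \ref{THM:Four} samples vertices from optimal strategies of zero-sum games, an idea familiar from domination in tournaments (see for example \cite{ABKKW}). The count of edges between two undominated sets in Lemma \ref{LEM:Step} is modelled on the two-colour argument of \cite{EFGS}.

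\section{Proof of Theorem \ref{THM:Main}}

Let $q$ be large, and put $k=q+1$ and $t=k+1$. Thus $r=kq+1=k^2-q$. Throughout the proof we fix a counterexample to Theorem \ref{THM:Main}.

We first show that $n>r$. If some vertex sees at most $q$ colours, one of these colours meets at least $n/q>kn/r$ vertices. Otherwise, by averaging, some colour meets at least $kn/r$ vertices. When $n\leq r$ we can strongly dominate $\lceil kn/r\rceil\leq k$ of these vertices by taking a neighbour of each, a contradiction.

Give every vertex mass $r/n$, and every ordered pair of vertices, including pairs $(v,v)$, mass $(r/n)^2$. We write $\ms{\cdot}$ for mass and use integrals for sums weighted by mass. So $\ms V=r$, and our assumption is
\begin{equation}\label{EQN:Counter}
\ms{N_c(S)}<k\qquad\text{for all $c$ and all $S$ with $|S|\leq t$.}
\end{equation}
When a colour $c$ is understood, let $d_X(v)=\ms{N_c(\{v\})\cap X}$ and $d(v)=d_V(v)<k$. Let $E_c=\int d$. If $d_X(v)\leq D\leq\ms X$, then by concavity $u$ independent uniform vertices of $X$ strongly $c$-dominate $v$ with probability
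\begin{equation}\label{EQN:Sample}
1-\left(1-\frac{d_X(v)}{\ms X}\right)^u\geq\frac{d_X(v)}{D}\left(1-\left(1-\frac D{\ms X}\right)^u\right).
\end{equation}

\subsection{Cores}

Call $c$ \emph{thick} if $E_c>r-q/7$. A thick colour is close to a clique of mass $k$.

\begin{lemma}\label{LEM:Core}
For each thick colour $c$ there is a set $K_c$, with $k-37\leq\ms{K_c}<2k$, such that $d_{K_c}(v)\geq k/10$ if and only if $v\in K_c$.
\end{lemma}

\begin{proof}
Let $x$ maximise $d$, and put $N=N_c(\{x\})$ and $\Delta=\ms N$. Then $\Delta\geq E_c/r\geq1/2$. Adding $k$ random vertices of $V$ to $x$, we obtain from \eqref{EQN:Counter} and \eqref{EQN:Sample} that
\begin{equation}\label{EQN:Delta}
k-\Delta>\frac{1-(1-\Delta/r)^k}{\Delta}\int_{V\setminus N}d.
\end{equation}
Suppose that $\Delta\leq k-4$, so that $z=k\Delta/r\leq1$. Then
\[
1-(1-\Delta/r)^k\geq1-e^{-z}\geq\frac{z+z^2/2}{1+z+z^2/2}\geq\frac{z}{1+2z/3}.
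\]
As $\int_{V\setminus N}d\geq E_c-\Delta^2$, we get $(k-\Delta)(r+2k\Delta/3)>k(E_c-\Delta^2)$. Rearranging and using $r>k^2-k$ gives
\[
r-E_c>\Delta(k-3-\Delta)/3\geq(k-4)/6>q/7,
\]
which is false. So $\Delta>k-4$.

The fraction in \eqref{EQN:Delta} is at least $(1-(1-k/r)^k)/k\geq0.63/k$, so $\int_{V\setminus N}d\leq7k$. The pairs of colour $c$ in $N\times N$ therefore have mass at least $E_c-14k\geq k^2-16k$, and the other pairs in $N\times N$ have mass at most $16k$. Hence the vertices $v\in N$ with $d_N(v)<\Delta/2$ have mass at most $33$. Deleting them leaves a set of mass at least $k-37$ in which all internal degrees are at least $k/10$. Let $K_c$ be a maximal superset with the latter property. By maximality, $d_{K_c}(v)<k/10$ for $v\notin K_c$.

If $y=\ms{K_c}\geq2k$, then $t$ random vertices of $K_c$ strongly dominate an expected mass of at least $y(1-e^{-tk/(10y)})\geq2k(1-e^{-t/20})>k$. This contradicts \eqref{EQN:Counter}.
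\end{proof}

Put $s=\lceil\sqrt q\,\rceil$. For thick $c$ define
\[
L_c=\min_{|S|\leq s}\ms{K_c\setminus N_c(S)},\qquad\eta_c=k-\ms{K_c}+L_c.
\]
By \eqref{EQN:Counter} we have $\eta_c>0$. Sampling from $K_c$ shows that $L_c\leq2k(19/20)^s$. Let $B_c$ be the mass of the pairs of colour $c$ outside $K_c\times K_c$.

\begin{lemma}\label{LEM:Outside}
For each thick colour $c$ we have $B_c\leq1.7k\eta_c$.
\end{lemma}

\begin{proof}
Let $U=V\setminus K_c$. Any $t-s$ vertices strongly $c$-dominate a mass less than $\eta_c$ in $U$, since they can be added to a set attaining $L_c$. Choose them at random from $V$ and apply \eqref{EQN:Sample} with $D=k$. Since $(1-k/r)^{t-s}\to1/e$, this gives $\int_Ud\leq k\eta_c/0.63$. Choosing them from $K_c$ instead, with $D=k/10$, gives $\int_Ud_{K_c}\leq k\eta_c/9$. These two integrals add up to $B_c$.
\end{proof}

\subsection{Overlaps between cores}

Suppose there are $m$ thick colours, and let $j=r-m$. Let $H$, $L$ and $B$ be the sums of $\eta_c$, $L_c$ and $B_c$ over the thick colours. Note that $L$ tends to zero faster than any power of $1/q$. Let $T(v)$ be the set of thick $c$ with $v\in K_c$, and put
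\[
\tau(v)=|T(v)|,\qquad M(u,v)=|T(u)\cap T(v)|,\qquad\Omega=\iint(M-1)_+.
\]
We bound the overlap $\Omega$ from both sides.

\begin{lemma}\label{LEM:Upper}
We have $\Omega+kH/10+jq/8\leq mq+3kL$.
\end{lemma}

\begin{proof}
The pairs with $M\geq1$ have mass $\sum\ms{K_c}^2-\Omega$. The pairs with $M=0$ and $u\neq v$ have mass at most $B+j(r-q/7)$. If $M(v,v)=0$, then $M(v,u)=0$ for all $n-1\geq r$ other vertices $u$. Therefore
\[
r^2\leq\sum\ms{K_c}^2-\Omega+(1+1/r)\bigl(B+j(r-q/7)\bigr).
\]
The last term is at most $1.8kH+j(r-q/8)$. Also
\[
\ms{K_c}^2=k^2-(k+\ms{K_c})(\eta_c-L_c)\leq k^2-(2k-37)\eta_c+3kL_c.
\]
Substituting $k^2=r+q$ and $r^2=mr+jr$ gives the result.
\end{proof}

It follows that $mq>2j$, since otherwise $j\geq1$ and $jq/8\leq2j+3kL$. In particular $m>q$. For each ordered pair of distinct thick colours let
\[
g_{cc'}=\int_{K_c\cap K_{c'}}\tau^{-1/2},
\]
and let $\bar g$ be the mean of these $m(m-1)$ numbers. Let $I$ be the mass of the pairs $(u,v)$ with $M(u,v)\geq2$ and $T(u)\neq T(v)$.

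\begin{lemma}\label{LEM:Lower}
We have
\[
\Omega\geq\frac I{2r}+\sum_{c\neq c'}g_{cc'}^2\qquad\text{and}\qquad m(m-1)\bar g^2\geq mq-2j-4H.
\]
\end{lemma}

\begin{proof}
Expanding the squares,
\[
\sum_{c\neq c'}g_{cc'}^2=\iint_{M\geq2}(M-1)\frac{M}{\sqrt{\tau(u)\tau(v)}}.
\]
The last fraction is at most $1$. If $T(u)\neq T(v)$, then $M$ is strictly less than the larger of $\tau(u)$ and $\tau(v)$, so the fraction is at most $\sqrt{1-1/r}\leq1-1/(2r)$. This proves the first inequality.

Next, $\sum_{c\neq c'}g_{cc'}=\int(\tau-1)\sqrt\tau\geq0$, and $(y-1)\sqrt y$ is convex on $[0,\infty)$. Put $P=\int\tau=\sum\ms{K_c}\geq mk-H$. Jensen's inequality gives
\[
m(m-1)\bar g^2\geq\Phi(P),\qquad\text{where}\quad\Phi(y)=\frac{y(y-r)_+^2}{rm(m-1)}.
\]
The function $\Phi$ is non-decreasing, and on $[0,mk]$ its derivative is at most $3k^2m/(r(m-1))\leq4$. Hence $\Phi(P)\geq\Phi(mk)-4H$. Finally, $mk-r=mq-j$ and $kqm=(r-1)m\geq r(m-1)$, so
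\[
\Phi(mk)=\frac{k(mq-j)^2}{r(m-1)}\geq\frac{(mq-j)^2}{mq}\geq mq-2j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Main}]
Lemmas \ref{LEM:Upper} and \ref{LEM:Lower} together give
\begin{equation}\label{EQN:Stable}
\frac I{2r}+\sum_{c\neq c'}(g_{cc'}-\bar g)^2+\frac{kH}{20}+\frac{jq}{10}\leq3kL.
\end{equation}
The right hand side is tiny, so $j=0$ and every colour is thick. We will show that $L=0$. This contradicts \eqref{EQN:Stable}, as $H>0$.

The two lemmas also give $rq-4H\leq r(r-1)\bar g^2\leq rq+3kL$. With \eqref{EQN:Stable}, this shows that $g_{cc'}=(1+o(1))k^{-1/2}$ uniformly in $c\neq c'$. Fix $c$, pick any $c'\neq c$, and put $X=K_c\cap K_{c'}$ and $Y=K_c\setminus K_{c'}$. Since $g_{cc'}\leq\ms X\leq\sqrt r\,g_{cc'}=O(\sqrt k)$, both $X$ and $Y$ have mass at least $1/(2\sqrt k)$.

Call a pair \emph{faulty} if it is counted by $B$ or by $I$. By Lemma \ref{LEM:Outside} and \eqref{EQN:Stable}, the faulty pairs have mass at most $7rkL$. Suppose that $u,v\in K_c$, that $T(u)\neq T(v)$, and that $(u,v)$ is not faulty. Then $T(u)\cap T(v)=\{c\}$, and this set contains the colour of $uv$. So $uv$ has colour $c$.

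Now choose $x\in X$, $y\in Y$, and $s-2$ further vertices of $K_c$, uniformly and independently. If $v\in X$ then $T(v)\neq T(y)$, and if $v\in Y$ then $T(v)\neq T(x)$. Hence a vertex $v\in K_c$ fails to be strongly $c$-dominated with probability at most
\[
2\sqrt k\,\ms{\{u:(u,v)\text{ is faulty}\}}\,(19/20)^{s-2}.
\]
Integrating over $v$ and summing over $c$, we obtain $L\leq14r^2k^{3/2}(19/20)^{s-2}L$. For large $q$ this forces $L=0$.
\end{proof}

\subsection{Smaller dominating sets}

The remaining range of Corollary \ref{COR:All} needs only the number of edges in the most popular colour. Bounds of this elementary kind go back to \cite{EFGGRS}, and we claim no novelty for small $t$.

\begin{proof}[Proof of Corollary \ref{COR:All}]
The upper bounds were noted in the introduction, and Theorem \ref{THM:Main} deals with $t\geq q+2$. Let $u=t-1\leq q$ and $p=(1-1/n)/r$. Some colour has average degree at least $pn$; let its maximum degree be $xn$. If $x\geq\sqrt p$, one vertex dominates a proportion $\sqrt p$. Otherwise $p\leq x<\sqrt p<1/q$. As in \eqref{EQN:Delta}, some $t$ vertices then dominate a proportion at least
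\[
\psi(x)=x+(p-x^2)\frac{1-(1-x)^u}{x}=x(1-x)^u+p\sum_{i=0}^{u-1}(1-x)^i.
\]
On $[p,\sqrt p]$, with $o(1)$ referring to $q\to\infty$,
\[
\psi''(x)\leq-u(1-x)^{u-2}\bigl(2-(u+1)x\bigr)+pu^3/3\leq-u\bigl(1/e-1/3-o(1)\bigr)\leq0.
\]
Thus $\psi(x)\geq\min\{\psi(p),\psi(\sqrt p)\}=\min\{1-(1-p)^t,\sqrt p\}$. Now let $n\to\infty$, and note that
\[
r\bigl(1-(1-1/r)^k\bigr)\leq k-\frac1r\binom k2+\frac1{r^2}\binom k3\leq q+\frac12+\frac{q+2}{6r}<\sqrt r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{THM:Four}}

Fix a $4$-colouring and put a loop of arbitrary colour at each vertex. This does not change which vertices a set $c$-dominates. For $A\subseteq[4]$ define
\[
\gamma(A)=\max_\mu\min_{v\in V}\mu\{u:\text{the colour of $uv$ is in }A\},
\]
where $\mu$ ranges over the probability distributions on $V$. Let $\mu_A$ attain the maximum. The colour of $uv$ is symmetric in $u$ and $v$, so the minimax theorem gives
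\begin{equation}\label{EQN:Dual}
\gamma(A)+\gamma([4]\setminus A)=1.
\end{equation}
We abbreviate $\{1,4\}$ to $14$, and so on. Since $(6/7)^6<2/5$, six samples from $\mu_c$ prove the theorem if $\gamma(c)\geq1/7$. So assume $\gamma(c)<1/7$ for every $c$.

A \emph{scheme} consists of a list of non-empty sets $A$, numbers $f_A$ with $1-\gamma(A)\leq f_A\leq1$, and non-negative integers $n_{c,A}$ for $c\in A$ with $\sum_An_{c,A}\leq6$ for each $c$. A \emph{choice} $\phi$ picks a colour $\phi(A)\in A$ for each set in the list. Given a choice, put
\[
U_c=\prod_{A:\,\phi(A)=c}f_A^{\,n_{c,A}}.
\]

\begin{lemma}\label{LEM:Scheme}
Suppose there are a scheme and weights $w_c\geq0$ such that $\sum w_c\geq5$ and $\sum w_cU_c\leq2$ for every choice. Then some six or fewer vertices $c$-dominate at least $3n/5$ vertices for some $c$.
\end{lemma}

\begin{proof}
Form $S_c$ by taking $n_{c,A}$ independent samples from each $\mu_A$. Fix $v$, and let $p_{A,c}$ be the probability that a sample from $\mu_A$ is joined to $v$ in colour $c$. Then $\sum_{c\in A}p_{A,c}\geq1-f_A$, and
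\[
\sum_cw_c\Pr(S_c\text{ does not $c$-dominate }v)\leq\sum_cw_c\prod_{A\ni c}(1-p_{A,c})^{n_{c,A}}.
\]
For each $A$, the right hand side is a non-increasing convex function of $(p_{A,c})_{c\in A}$. So it is largest when, for every $A$, one coordinate is $1-f_A$ and the rest vanish. It is therefore at most $2$. Averaging over $v$, some $S_c$ misses at most $2n/5$ vertices in expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Four}]
By \eqref{EQN:Dual} we can select a set with $\gamma\geq1/2$ from each of the three complementary pairs of $2$-sets. The selected sets form a triangle or a star. If they form a triangle, relabel it as $23,24,34$ and put $\beta=1/2$. If they form a star, relabel it as $14,24,34$ with $\gamma(14)$ smallest, and put $\beta=1-\gamma(14)=\gamma(23)\leq1/2$. In both cases we may take
\[
f_{23}=1-\beta,\qquad f_{24}=f_{34}=\beta.
\]
The schemes below are symmetric in the colours $2$ and $3$, so we only check choices with $\phi(23)=2$.

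\medskip\noindent\emph{Case 1: $\beta\geq2/5$.} Use the list $23,24,34$, with $n_{c,A}=3$ whenever $c\in A$. Take the weights $(0,\,1.62,\,1.62,\,1.76)$. Put $P=(1-\beta)^3\leq0.216$ and $Q=\beta^3\leq1/8$, and note that $PQ\leq1/64$. The four choices give
\[
(U_2,U_3,U_4)=(PQ,Q,1),\quad(PQ,1,Q),\quad(P,Q,Q),\quad(P,1,Q^2).
\]
The weighted sums are at most $1.99$, $1.87$, $0.78$ and $1.998$, so Lemma \ref{LEM:Scheme} applies.

\medskip\noindent\emph{Case 2: $\beta<2/5$.} Here we have a star. Put $a=\gamma(4)<1/7$ and use the following scheme.
\[
\begin{array}{c|cccccc}
A&123&4&14&24&34&23\\
f_A&a&1-a&\beta&\beta&\beta&1-\beta\\\hline
n_{1,A}&2&&4&&&\\
n_{2,A}&1&&&3&&2\\
n_{3,A}&1&&&&3&2\\
n_{4,A}&&1&1&2&2&
\end{array}
\]
The weights are $(y,x,x,z)$, where
\[
x=1+\tfrac34\beta-a^2,\qquad y=2-(1+a)x-2\beta^3,\qquad z=\frac{2-2.4\beta^3}{1-a}.
\]
We have $0<x\leq1.3$, $0<y\leq1-3\beta/4$ and $z(1-a)\leq2$. With $g=(1-\beta)^2$,
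\begin{equation}\label{EQN:xg}
x(1+g)\leq2-\tfrac12\beta-\tfrac12\beta^2+\tfrac34\beta^3-a^2\leq2-2\beta^4-a^2.
\end{equation}
Since $z\geq(2-2.4\beta^3)(1+a)$,
\[
y+2x+z\geq5+\bigl(\tfrac34\beta-4.4\beta^3\bigr)+a(2-2.4\beta^3-x-a)\geq5.
\]
Given a choice, let $J=\{i\leq3:\phi(i4)=i\}$ and $J'=J\cup\{\phi(123)\}$. Write $W=\sum w_cU_c$. There are four possibilities.
\begin{enumerate}
\item[(a)] $J=\{1,2,3\}$. By \eqref{EQN:xg}, $W\leq y\beta^4+x(1+g)\beta^3+2-2.4\beta^3\leq2$.
\item[(b)] $J'=\{1\}$. By \eqref{EQN:xg}, $W\leq ya^2+x(1+g)+2\beta^4\leq2$.
\item[(c)] $J'=\{2\}$ or $J'=\{3\}$. Then $W\leq y+(1+a)x+2\beta^3=2$.
\item[(d)] $|J'|\geq2$ and $J\neq\{1,2,3\}$. There is $l\in\{1,2,3\}\setminus J$ such that the other two members $i$ of $\{1,2,3\}$ lie in $J'$. They satisfy $U_i\leq\max\{a,\beta^3\}\leq1/7$. If $l=1$, then $W\leq y+2x/7+2\beta<1.88$. Otherwise $W\leq x+(x+y)/7+2\beta^2<1.95$.
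\end{enumerate}
So Lemma \ref{LEM:Scheme} applies again.
\end{proof}

If each loop is given the colour of an edge at its vertex, then adding a suitable neighbour of each chosen vertex gives strong domination of $3n/5$ vertices by at most twelve.

\section{Proof of Theorem \ref{THM:General}}

Write $\alpha=\alpha(r)$, and from now on let $\ms X=|X|/n$. The \emph{$S$-type} of a vertex $v$ is the set of colours $c$ with $v\in N_c(S)$. Let $x_A(S)$ be the proportion of vertices of $S$-type $A$, and let $\sigma(S)=\sum_c\ms{N_c(S)}\leq r$.

\begin{lemma}\label{LEM:Step}
Let $\theta>0$. If $\{A:x_A(S)\geq\theta\}$ is not intersecting, then some vertex can be added to $S$ so that $\sigma$ increases by at least $\theta/2$.
\end{lemma}

\begin{proof}
Suppose this family contains distinct disjoint sets $A$ and $B$. Each edge between the two corresponding classes has a colour outside $A$ or outside $B$. By symmetry, assume at least half have a colour outside $A$. Then some vertex of type $B$ gives a new colour to at least half of the vertices of type $A$.

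Otherwise the family contains $\emptyset$. If there are at least two vertices of type $\emptyset$, add one of them. If there is only one, add any other vertex.
\end{proof}

\begin{proof}[Proof of (i) and (iii)]
By Lemma \ref{LEM:Step} there is a set $S$ with $|S|\leq2r/\theta$ for which $\{A:x_A(S)\geq\theta\}$ is intersecting. These types account for a proportion at least $1-2^r\theta$ of the vertices. So $\ms{N_c(S)}\geq(1-2^r\theta)\alpha$ for some $c$, which proves (i).

For (iii), take an optimal distribution in which a colour $c_0$ has load $\ell<\alpha$, and form the colouring described in the introduction. Given $t$, fix $\epsilon>0$ with $\ell+t\epsilon<\alpha$. Recolour each edge with $c_0$, independently with probability $\epsilon$. By Chernoff's bound, with high probability all $S$ with $|S|\leq t$ satisfy $\ms{N_{c_0}(S)}\leq\ell+t\epsilon+o(1)$, and $\ms{N_c(S)}\leq(1-\epsilon^t)\alpha+o(1)$ for $c\neq c_0$.
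\end{proof}

For weights $w_c$ we write $w(A)=\sum_{c\in A}w_c$.

\begin{lemma}\label{LEM:Weights}
If $r$ is rigid, there is $w_0>0$ such that every intersecting family $\cA$ admits weights $w_c\geq w_0$, summing to $1$, with $w(A)\geq\alpha$ for all $A\in\cA$.
\end{lemma}

\begin{proof}
Consider the system $w_c\geq1$ for all $c$, and $w(A)\geq\alpha w([r])$ for all $A\in\cA$. If it has no solution, Farkas' lemma gives a distribution on $\cA$ with all loads at most $\alpha$ and one load less than $\alpha$. This contradicts rigidity. Now normalise a solution, and use the fact that there are finitely many families.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a colouring in which $\ms{N_c(S)}<\alpha$ for all $c$ and all $S$ with $|S|\leq t$. Every set constructed below has size bounded in terms of $r$, and we take $t$ larger than this bound. Put $\Gamma(S)=r\alpha-\sigma(S)>0$ and $R=2^r/w_0$. Weights as in Lemma \ref{LEM:Weights} satisfy
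\begin{equation}\label{EQN:Gap}
\sum_Aw(A)x_A(S)=\sum_cw_c\ms{N_c(S)}\leq\alpha-w_0\Gamma(S).
\end{equation}

Call $(S,\cA)$ \emph{separated} if $\cA$ is a non-empty intersecting family and
\[
h=\min_{A\in\cA}x_A(S),\qquad\lambda=\sum_{A\notin\cA}x_A(S)
\]
satisfy $h\geq R\lambda$. We show that a separated pair exists, and that from any separated pair we can pass to one with a strictly larger family by adding a bounded number of vertices. After $2^r$ rounds this is absurd.

\medskip\noindent\emph{Finding separated pairs.} Given a set $S$ and $0<\theta\leq2^{-r}$, put $\theta_i=\theta(2^rR)^{-i}$. By Lemma \ref{LEM:Step}, after adding at most $2\Gamma(S)/\theta_{2^r}$ vertices, the types of proportion at least $\theta_{2^r}$ form an intersecting family. One of the intervals $[\theta_{i+1},\theta_i)$ with $0\leq i\leq2^r$ contains no $x_A$. The types of proportion at least $\theta_i$ then give a separated pair, and they include every type of proportion at least $\theta$. Taking $S=\emptyset$ and $\theta=2^{-r}$ starts the process.

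\medskip\noindent\emph{Enlarging the family.} Let $(S,\cA)$ be separated, and take weights $w$ for $\cA$. By \eqref{EQN:Gap} we have $\lambda\geq w_0\Gamma(S)>0$.

Call a set of colours a \emph{transversal} if it meets every member of $\cA$. No proper subset $B$ of a set $A\in\cA$ is a transversal. Indeed, otherwise weights for $\cA\cup\{B\}$ would give $A$ weight at least $\alpha+w_0$. The left hand side of \eqref{EQN:Gap} would then be at least $\alpha-\lambda+w_0h\geq\alpha$.

For a vertex $v$ whose $S$-type is not in $\cA$, and for $A\in\cA$, consider the fraction of the vertices of type $A$ that are joined to $v$ in a colour outside $A$. Let $p$ be the largest such fraction, attained by $v_0$. Form $S'$ by adding to $S$ the vertex $v_0$ and one random vertex of each type in $\cA$. The $S'$-type of each such $v$ fails to be a transversal with probability at most $2^rp$. So we can fix $S'$ such that a proportion at most $2^rp\lambda\leq w_0ph$ of all vertices have an $S'$-type that is not a transversal.

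The vertices with $S$-type in $\cA$ keep weight at least $\alpha$. Because of $v_0$, some of them, forming a proportion at least $ph$ of $V$, have weight at least $\alpha+w_0$. Let $Y$ be the set of vertices whose $S'$-type is a transversal of weight less than $\alpha$. Then
\[
\sum_Aw(A)x_A(S')\geq\alpha+w_0ph-2^rp\lambda-\ms Y\geq\alpha-\ms Y,
\]
so $\ms Y\geq w_0\Gamma(S')$ by \eqref{EQN:Gap}.

Extend $S'$ to a separated pair $(S'',\cA'')$ as above, using $\theta=w_0\Gamma(S')/2^r$. This adds a number of vertices bounded in terms of $r$. Each vertex that changes type increases $\sigma$, so for $A\in\cA$,
\[
x_A(S'')\geq h-\Gamma(S)\geq(2^r-1)\Gamma(S)\geq\theta.
\]
Thus $\cA\subseteq\cA''$. Moreover, some $S''$-type $C$ is shared by a subset of $Y$ of proportion at least $\theta$, so $C\in\cA''$. This type contains a transversal of weight less than $\alpha$, which no member of $\cA$ does. Hence $\cA''\neq\cA$.
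\end{proof}

We finish with the examples promised in the introduction. The values of $\alpha$ here are classical \cite{Mills,Fur}, but we also need rigidity.

\begin{lemma}\label{LEM:Rigid}
The numbers $3$, $4$, $5$ are rigid, with $\alpha=2/3$, $3/5$, $5/9$. If $q$ is a prime power, then $r=q^2+q$ and $r=q^2+q+1$ are rigid, with $\alpha=(q+1)/r$.
\end{lemma}

\begin{proof}
Let $p$ be a distribution on an intersecting family. First take $r=q^2+q$ or $r=q^2+q+1$, allowing $q=1$ in the latter case. For $A$ in the support, the loads of the colours in $A$ sum to at least $1+(|A|-1)p_A$. So if $|A|\leq q$, some load exceeds $(q+1)/r$. If instead every set in the support has more than $q$ elements, the loads sum to at least $q+1$. The largest is then at least $(q+1)/r$, with equality only if all are equal. Affine and projective planes attain this value.

Now let $r$ be $4$ or $5$. If the support contains a singleton, or three $2$-sets forming a triangle, some load is at least $2/3$. Otherwise we may assume that its $2$-sets are $\{1,i\}$ for $2\leq i\leq d+1$, where $d\geq0$. Every other member has at least three elements, and contains either $1$ or all of $2,\dots,d+1$.

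For $r=4$, the weights $\frac15(2,1,1,1)$ give every member weight at least $3/5$. For $r=5$ and $d=0,1,2,3,4$ use
\[
\tfrac15(1,1,1,1,1),\quad\tfrac17(2,2,1,1,1),\quad\tfrac19(3,2,2,1,1),\quad\tfrac15(2,1,1,1,0),\quad\tfrac17(3,1,1,1,1).
\]
These give every member weight at least $3/5$, $4/7$, $5/9$, $3/5$, $4/7$ respectively. Each bound is a lower bound for the weighted mean of the loads. In the two extremal cases all weights are positive, so equality forces equal loads. The value $3/5$ is attained by $12,13,14,234$ in proportions $1:1:1:2$. The value $5/9$ is attained by $12,13,145,234,235$ in proportions $1:1:3:2:2$.
\end{proof}

\section{Open problems}

We expect Theorem \ref{THM:Main} to hold for every $q\geq1$. Our proof needs $q$ to be large, and in particular it does not reprove Theorem \ref{THM:BT}. The first open case is whether, with seven colours, four vertices always dominate $3n/7$ vertices. For $q$ a prime power, Theorem \ref{THM:General} and Lemma \ref{LEM:Rigid} handle the finitely many values below $q_0$ with some bounded set. So $q+C$ vertices suffice for all prime powers $q$, where $C$ is an absolute constant.

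For four colours, the least number of vertices that always dominate $3n/5$ vertices is now known to be $4$, $5$ or $6$. We were unable to decide whether it is $4$, and for sets of that size the bound $0.5711n$ of \cite{BT} is not improved here.

Finally, $r=2$ is not rigid, which accounts for the different form of the two-colour theorem. Is every $r\geq3$ rigid? By Theorem \ref{THM:General}, this is equivalent to asking whether a bounded set always dominates $\alpha(r)n$ vertices for every $r\geq3$.

\begin{thebibliography}{9}

\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka, and P. Winkler, Dominating sets in $k$-majority tournaments, \emph{J. Combin. Theory Ser. B} 96 (2006), 374--387.

\bibitem{BT} R. Baber and J. Talbot, A solution to the 2/3 conjecture, arXiv:1306.6202 (2013).

\bibitem{EFGGRS} P. Erd\H os, R. J. Faudree, R. J. Gould, A. Gy\'arf\'as, C. Rousseau, and R. H. Schelp, Monochromatic coverings in colored complete graphs, \emph{Congr. Numer.} 71 (1990), 29--38.

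\bibitem{EFGS} P. Erd\H os, R. J. Faudree, A. Gy\'arf\'as, and R. H. Schelp, Domination in colored complete graphs, \emph{J. Graph Theory} 13 (1989), 713--718.

\bibitem{Fur} Z. F\"uredi, Covering pairs by $q^2+q+1$ sets, \emph{J. Combin. Theory Ser. A} 54 (1990), 248--271.

\bibitem{KLSWY} D. Kr\'al', C.-H. Liu, J.-S. Sereni, P. Whalen, and Z. B. Yilma, A new bound for the 2/3 conjecture, arXiv:1204.2519 (2012).

\bibitem{Mills} W. H. Mills, Covering designs I: coverings by a small number of blocks, \emph{Ars Combin.} 8 (1979), 199--315.

\end{thebibliography}

\end{document}
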